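\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb,enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\B}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bff}{\mathbf f}
\newcommand{\bphi}{\boldsymbol\phi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[First eigenvalues of equatorial stackings]{The conjectures of Yau and Fraser--Li for minimal stackings of the equator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conjectures of Yau and of Fraser--Li predict that the coordinate functions are first eigenfunctions on every embedded minimal hypersurface of the sphere, and on every embedded free boundary minimal hypersurface of the ball. A borderline test is provided by stackings, in which several copies of the equator are joined by small necks. We prove both conjectures for stackings whose necks are small in an explicit sense, in every dimension, with any number of sheets, and without any symmetry. We also show that the coordinates span the first eigenspace. In particular, the Fraser--Li conjecture holds for the disc stackings of Carlotto--Schulz--Wiygul with any given number of layers and sufficiently many necks. The proof models a stacking by an electrical network and establishes a ground state identity for the gaps between its sheets.
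\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

On a closed minimal hypersurface $M^n\subset\Sph^{n+1}$, the coordinates of $\R^{n+2}$ are Laplace eigenfunctions with eigenvalue $n$. Yau \cite[Problem 100]{Yau82} conjectured that this is the first nonzero eigenvalue $\lambda_1(M)$ whenever $M$ is embedded. On a free boundary minimal hypersurface of the unit ball $\B^{n+1}$, the coordinates are Steklov eigenfunctions with eigenvalue $1$, and Fraser and Li \cite{FL14} made the corresponding conjecture $\sigma_1(M)=1$. Reilly's formula gives half of the predicted value in both settings \cite{CW83,FL14}; see \cite{DSS24} for a refinement depending on the curvature of $M$.

The sharp statements are known for special classes of hypersurfaces. These include isoparametric hypersurfaces \cite{TY13} and, by a recent preprint of Chen \cite{Che26}, those of constant scalar curvature. In dimension two, Choe--Soret \cite{CS09} and Kusner--McGrath \cite{KuM24} used nodal domain arguments to treat many surfaces invariant under reflection groups. Further examples with the predicted first eigenvalue arise from equivariant eigenvalue optimization \cite{KKMS24}.

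In this paper we study \emph{stackings}: hypersurfaces made of $m$ nearly parallel sheets, with consecutive sheets joined by small necks. For $m=2$ these are the doublings introduced by Kapouleas \cite{KY10,Kap17,KM23}. Stackings with arbitrarily many sheets were constructed by Wiygul \cite{Wiy20} over the Clifford torus, and by Carlotto--Schulz--Wiygul \cite{CSW25} over the equatorial disc of $\B^3$. They are natural candidates for counterexamples, since a function that is constant on each sheet spends energy only in the necks.

Kapouleas and McGrath \cite[Theorem 4.1]{KM24} proved Yau's conjecture for the doublings of the equatorial two-sphere given by \cite{KM23}, provided that a reflection exchanges the two sheets. Pigazzini \cite{Pig26} proved it for Wiygul's stackings. He used their reflections to pass to invariant functions, and showed that the lowest nonzero invariant eigenvalue tends to $4$, well above the threshold $2$. Stackings of the equatorial sphere and of the equatorial disc are named in \cite{Pig26} as natural further cases, and left open. For these there is no such margin: the height function is itself a mode of oscillation across the sheets, and it sits exactly at the threshold. We show that, when the necks are small enough, it is the lowest such mode.

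We treat the two settings together. Write points of the ambient Euclidean space as $(x,z)$ with $z\in\R$, and let $n\geq2$.
\begin{itemize}
\item[(S)] $M$ is a closed, connected, embedded minimal hypersurface of $\Sph^{n+1}$, and $\Sigma=\Sph^{n+1}\cap\{z=0\}$. The measures $\beta_M$ and $\beta$ are $n$ times the volume measures of $M$ and $\Sigma$.
\item[(B)] $M$ is a compact, connected, properly embedded free boundary minimal hypersurface of $\B^{n+1}$, and $\Sigma=\B^{n+1}\cap\{z=0\}$. The measures $\beta_M$ and $\beta$ are the volume measures of $\partial M$ and $\partial\Sigma$.
\end{itemize}
By an \emph{eigenfunction with eigenvalue $\lambda$} we mean a nonzero solution of
\begin{equation}\label{eq:eigen}
\int_M\langle df,d\Phi\rangle=\lambda\int f\Phi\,d\beta_M\qquad\text{for all }\Phi\in W^{1,2}(M).
\end{equation}
With this normalization the coordinates have eigenvalue $1$ in both cases. We project to $\Sigma$ by $\pi(x,z):=x/\sqrt{1-z^2}$, and the \emph{graph} of a function $v$ on a part of $\Sigma$ is the set of points $(\sqrt{1-v(y)^2}\,y,v(y))$. Metric balls in $\Sigma$ are denoted by $B_r(p)$.

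\begin{definition}\label{def:stack}
Let $m\geq2$ and $0<\epsilon<10^{-2}$. We call $M$ an \emph{$\epsilon$-stacking with $m$ sheets} if $|z|\leq\epsilon$ on $M$ and there are disjoint balls $B_{r_a}(p_a)\subset\Sigma$, $1\leq a\leq K$, with the following properties.
\begin{enumerate}
\item Each ball has radius $r_a\leq\epsilon$, and is either centered on $\partial\Sigma$ or disjoint from it. Their union $\mathcal B$ has volume and $\beta$-measure at most $\epsilon$, and $\beta_M(\pi^{-1}(\mathcal B))\leq m\epsilon$.
\item Over $\Sigma\setminus\bigcup_aB_{\epsilon r_a}(p_a)$, $M$ is the union of the graphs of functions $z_1<\dots<z_m$ with $|dz_i|\leq\epsilon$. These graphs are the \emph{sheets}.
\item Each component of $M\cap\pi^{-1}(B_{r_a}(p_a))$ meets either one sheet or two consecutive sheets.
\end{enumerate}
\end{definition}

The necks need not be catenoidal, and their topology is arbitrary. For surfaces, it is enough to bound the number of balls.

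\begin{thm}\label{thm:surfaces}
For every $m\geq2$ there is $\gamma(m)>0$ with the following property. Let $M$ be an $\epsilon$-stacking with $m$ sheets in $\Sph^3$ or $\B^3$, such that $r_a\geq\epsilon^2$ for all $a$ and
$$K\leq\gamma\log^2(1/\epsilon).$$
Then $\lambda_1(M)=2$ in the first case and $\sigma_1(M)=1$ in the second. In both cases the first eigenspace is spanned by the coordinate functions.
\end{thm}

We recall the shape of the free boundary minimal surfaces constructed in \cite{CSW25}, for each $m\geq2$ and all large $q$. They consist of $m$ nearly horizontal discs, and each consecutive pair is joined by $q$ approximate half-catenoids. The half-catenoids sit over equally spaced points of the equator, and are staggered from one level to the next. The waists and the heights of the discs are exponentially small in $q$. Thus these surfaces are $\epsilon$-stackings with $K\leq2q$, $r_a=\epsilon^2$ and $\epsilon=e^{-\kappa q}$, for a small $\kappa(m)>0$, and Theorem \ref{thm:surfaces} applies.

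\begin{cor}\label{cor:discs}
For every $m\geq2$ and all sufficiently large $q$, the Carlotto--Schulz--Wiygul stacking with $m$ layers and $q$ necks per level satisfies the Fraser--Li conjecture. Its first Steklov eigenvalue has multiplicity three.
\end{cor}

Theorem \ref{thm:surfaces} follows from a result that holds in all dimensions, with constants independent of the numbers of sheets and necks. Set
$$\rho_a:=\sqrt\epsilon\,r_a,\qquad D_a:=B_{\rho_a}(p_a),\qquad \Sigma':=\Sigma\setminus\textstyle\bigcup_aD_a.$$
Given $\Lambda\geq1$, we say that an $\epsilon$-stacking is \emph{$\Lambda$-separated} if some linear function $\zeta$ with $\max_M|\zeta|=1$ increases by at least $1/\Lambda$ from each sheet to the next, over every point of $\Sigma'$. This holds, for instance, if $z_{k+1}-z_k\geq\Lambda^{-1}\max_M|z|$ on $\Sigma'$ for all $k$.

\begin{thm}\label{thm:general}
For every $n\geq2$ there is $c_0(n)>0$ with the following property. Let $M$ be a $\Lambda$-separated $\epsilon$-stacking in $\Sph^{n+1}$ or $\B^{n+1}$, with
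$$\epsilon\leq c_0\Lambda^{-40}.$$
Then every eigenfunction that is $\beta_M$-orthogonal to the constants and the coordinates has eigenvalue $\lambda\geq1+c_0\Lambda^{-17}$. In particular, $M$ satisfies the conjecture of Yau, respectively of Fraser--Li, and the coordinates span its first eigenspace.
\end{thm}

\subsection{Main ideas: the network model}
We regard the sheets as $m$ conducting copies of $\Sigma$ and the necks as resistors between consecutive copies. Such reductions are familiar from the study of thin handles and perforated domains \cite{Ann87,CM82}, and one is used in \cite{Pig26}. Since we assume no symmetry, we keep the whole sheet in the model rather than collapsing it to a vertex. Every low eigenfunction of $M$ then solves the network equations, up to an error bounded by a power of $\epsilon$.

We never compute the conductances of the necks. In \cite{Pig26} they are found from the balancing conditions of the construction, and the waist radii turn out to form a Perron vector. Here the corresponding positivity comes from two general facts: by minimality $\zeta$ is an exact eigenfunction, and by embeddedness it increases across the sheets.

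\subsection{Main ideas: a ground state identity for the gaps}
The function $\zeta$ changes sign, but its gaps $u_k=\zeta_{k+1}-\zeta_k$ are positive. The gaps $w_k$ of any eigenfunction solve a cooperative system, as in the intertwining relations for birth--death processes \cite{CJ13}. This system is not symmetric. However, its adjoint also has a positive solution, namely the partial sums $U_k=\sum_{i>k}(\zeta_i-\bar\zeta)$, where $\bar\zeta$ is the average over the sheets.

Weighting the ratios $w_k/u_k$ by $u_kU_k$, as in the general relative entropy method of \cite{MMP05}, expresses $\lambda-1$ as a sum of squares, up to a small error. If $\lambda\leq1$, all the ratios must be close to a single constant. The eigenfunction is then close to an affine function, and so cannot be orthogonal to all affine functions. In this way an approximate model yields an exact eigenvalue.

\subsection{Discussion and future directions}
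Both conjectures remain open in general, and our results do not cover every embedded minimal hypersurface near the equator. Condition (3) excludes necks that join three or more sheets at once, such as those modeled on Costa's surface; for these, the system for the gaps need not be cooperative. We also do not treat hypersurfaces whose gaps degenerate faster than Theorem \ref{thm:general} allows. Finally, we construct no new stackings. In the sphere, the case $m\geq3$ should be read as an a priori statement.

\subsection{Organization}
Section \ref{sect:network} introduces the network and derives its equations. In Section \ref{sect:identity} we prove the ground state identity and Theorem \ref{thm:general}. In Section \ref{sect:surfaces} we show that separation is automatic in the setting of Theorem \ref{thm:surfaces}. The Appendix contains a uniform $L^\infty$ bound for eigenfunctions.

\section{Basic properties of the network model}\label{sect:network}

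Throughout this section, $M$ is an $\epsilon$-stacking with $m$ sheets, and $m\epsilon\leq1$. Here and in Section \ref{sect:identity}, the positive constants $c$, $C$ and those implicit in $O(\cdot)$ depend only on $n$. Integrals with no indicated measure are taken with respect to volume.

On each sheet, $\pi$ distorts the metric by a factor $1+O(\epsilon^2)$, and it carries $\partial M$ to $\partial\Sigma$. Hence $\beta_M=(1+O(\epsilon^2))\beta$ on each sheet, and $\beta_M(M)\leq Cm$. We call an eigenfunction $f$ \emph{admissible} if $\lambda\leq3/2$ and $\max_M|f|=1$. By \eqref{eq:eigen} and Lemma \ref{lem:sup} of the Appendix, such a function satisfies
\begin{equation}\label{eq:adm}
\int_M|df|^2\leq Cm\qquad\text{and}\qquad\int f^2\,d\beta_M\geq c.
\end{equation}

\subsection{Flattening an eigenfunction around the necks}
On $B_{r_a}(p_a)$ we use polar coordinates $(s,\omega)\in(0,r_a)\times S$, where $s$ is the distance to $p_a$. Here $S=\Sph^{n-1}$, unless $p_a\in\partial\Sigma$, in which case we rescale the angle from the inward normal so that $S$ is a hemisphere. In these coordinates, the metric of each sheet agrees with the Euclidean metric up to a factor $1+O(\epsilon)$. For a function $g(s,\omega)$, let $g^\perp$ denote $g$ minus its average in $\omega$.

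Fix a cutoff $0\leq\chi\leq1$ supported in $(1/2,2)$, with $\chi(1)=1$. Given an admissible $f$, define $\hat f$ by
$$\hat f:=f-\chi(s/\rho_a)f^\perp$$
on each sheet over each annulus $\{\rho_a/2<s<2\rho_a\}$, and by $\hat f:=f$ elsewhere. Then $|\hat f|\leq1$. Moreover, $\hat f$ is constant on the part $S_{a,i}$ of the $i$-th sheet lying over $\{s=\rho_a\}$.

\begin{lem}\label{lem:flat}
If $f$ is admissible, then $\int_M|d(f-\hat f)|^2\leq Cm\epsilon$.
\end{lem}
\begin{proof}
Fix a ball and a sheet, and write $r=r_a$ and $\rho=\rho_a$. We work with the Euclidean metric on the annuli $A=\{\epsilon r<s<r\}$ and $A'=\{\rho/2<s<2\rho\}$, and set $E:=\int_A|df|^2$.

Let $v$ minimize the Dirichlet energy on $A$ among functions equal to $f$ where $s\in\{\epsilon r,r\}$, and let $\psi:=f-v$, extended by zero. The $L^1$ Poincar\'e inequality in case (S), or the trace inequality in case (B), gives
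$$\int|\psi|\,d\beta_M\leq C\int_A|d\psi|\leq Cr^{n/2}\|d\psi\|_{L^2}.$$
Testing \eqref{eq:eigen} with $\psi$, we find
\begin{equation}\label{eq:replace}
\int_A|d\psi|^2=\int_A\langle df,d\psi\rangle\leq C\big(\epsilon E^{1/2}+r^{n/2}\big)\|d\psi\|_{L^2}.
\end{equation}

The function $v^\perp$ is a sum of modes $s^lY_l$ and $s^{2-n-l}Y_l$, where $Y_l$ is a spherical harmonic of degree $l\geq1$. (If $S$ is a hemisphere, $Y_l$ satisfies the Neumann condition.) These modes are orthogonal for the Dirichlet energy on every concentric annulus. Their energies on $\{s_1<s<s_2\}$ are proportional to $|s_2^{\pm j}-s_1^{\pm j}|$, where $j=2l+n-2\geq2$. Since $\rho/r=\epsilon r/\rho=\sqrt\epsilon$, it follows that $\int_{A'}|dv^\perp|^2\leq C\epsilon E$.

Combining this with \eqref{eq:replace} and the Poincar\'e inequality on $S$, we get
$$\int_{A'}\big(|df^\perp|^2+s^{-2}|f^\perp|^2\big)\leq C(\epsilon E+r^n).$$
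Now sum over all balls and sheets, using \eqref{eq:adm} and $\sum_ar_a^n\leq C\epsilon$.
\end{proof}

\subsection{The network equations}
Let $\cA$ be the algebra of Lipschitz functions on $\Sigma$ that are constant on each $D_a$. For a Lipschitz function $\psi$ on $\Sigma$, we write
$$\|\psi\|:=\sup|\psi|+\|d\psi\|_{L^2(\Sigma)},\qquad\|\psi\|_\beta:=\|\psi\|_{L^2(\beta)}.$$
An admissible $f$ determines a vector $\bff=(f_1,\dots,f_m)\in\cA^m$. Namely, $f_i$ equals $\hat f$ on the $i$-th sheet over $\Sigma'$, and it is extended by constants to the balls $D_a$. By \eqref{eq:adm} and Lemma \ref{lem:flat},
\begin{equation}\label{eq:fi}
|f_i|\leq1\qquad\text{and}\qquad\sum_i\int_\Sigma|df_i|^2\leq Cm.
\end{equation}

Suppose that $S_{a,k}$ and $S_{a,k+1}$ lie in the same component of $M\cap\pi^{-1}(\overline{D_a})$. We call this component a \emph{neck}. Let $h_{a,k}$ be the function of least Dirichlet energy on the neck that equals $0$ on $S_{a,k}$ and $1$ on $S_{a,k+1}$, so that $0\leq h_{a,k}\leq1$. Its energy $c_{a,k}$ is the \emph{conductance} of the neck. If there is no such neck, we put $c_{a,k}:=0$. Define
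$$\mu_k:=\sum_ac_{a,k}\delta_{p_a}\quad(1\leq k\leq m-1),\qquad\mu_0=\mu_m:=0,$$
and
\begin{equation}\label{eq:eta}
\mu_*:=\max_k\mu_k(\Sigma),\qquad\eta:=\big(m\epsilon\,(m+\mu_*)\big)^{1/2}.
\end{equation}
The \emph{mean}, the \emph{gaps} and the \emph{partial sums} of $f$ are
$$\bar f:=\frac1m\sum_if_i,\qquad w_k:=f_{k+1}-f_k,\qquad W_k:=\sum_{i>k}(f_i-\bar f).$$
Note that $W_0=W_m=0$ and that
\begin{equation}\label{eq:second.diff}
w_k=2W_k-W_{k-1}-W_{k+1}.
\end{equation}

\begin{prop}\label{prop:network}
Let $f$ be admissible, with eigenvalue $\lambda$. For $\psi\in\cA$ and $1\leq k\leq m-1$, the following equations hold up to errors $O(\eta\|\psi\|)$:
\begin{gather}
\int\langle d\bar f,d\psi\rangle=\lambda\int\bar f\psi\,d\beta,\label{eq:mean}\\
\int\langle dW_k,d\psi\rangle+\int w_k\psi\,d\mu_k=\lambda\int W_k\psi\,d\beta,\label{eq:sums}\\
\int\langle dw_k,d\psi\rangle+2\int w_k\psi\,d\mu_k-\sum_{l=k\pm1}\int w_l\psi\,d\mu_l=\lambda\int w_k\psi\,d\beta.\label{eq:gaps}
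\end{gather}
\end{prop}
\begin{proof}
Consider the bilinear form on $\cA^m$ given by
$$\cQ(\bff,\bphi):=\sum_i\int\langle df_i,d\phi_i\rangle+\sum_k\int(f_{k+1}-f_k)(\phi_{k+1}-\phi_k)\,d\mu_k.$$
We lift $\bphi\in\cA^m$ to a function $\Phi\in W^{1,2}(M)$ as follows. On the $i$-th sheet over $\Sigma'$, let $\Phi:=\phi_i\circ\pi$. On a neck, let
$$\Phi:=\phi_k(p_a)+\big(\phi_{k+1}(p_a)-\phi_k(p_a)\big)h_{a,k}.$$
By Definition \ref{def:stack}(3), every other component over $\overline{D_a}$ contains exactly one $S_{a,i}$, and there we let $\Phi:=\phi_i(p_a)$. Then $|\Phi|\leq\max_i\sup|\phi_i|$ and $\int_M|d\Phi|^2\leq C\cQ(\bphi,\bphi)$.

On a neck, $\hat f-f_k(p_a)-w_k(p_a)h_{a,k}$ vanishes on $S_{a,k}\cup S_{a,k+1}$. The minimizing property of $h_{a,k}$ therefore gives $\int\langle d\hat f,dh_{a,k}\rangle=c_{a,k}w_k(p_a)$. Together with Lemma \ref{lem:flat} and \eqref{eq:fi}, this yields
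$$\int_M\langle df,d\Phi\rangle=\cQ(\bff,\bphi)+O(\sqrt{m\epsilon})\,\cQ(\bphi,\bphi)^{1/2}.$$
Since $\hat f=f$ outside $\pi^{-1}(\mathcal B)$, Definition \ref{def:stack}(1) gives
$$\int f\Phi\,d\beta_M=\sum_i\int f_i\phi_i\,d\beta+O(m\epsilon)\max_i\sup|\phi_i|.$$

We insert these two formulas in \eqref{eq:eigen}, with three choices of $\bphi$:
\begin{itemize}
\item $\phi_i=\psi/m$ for all $i$, which gives \eqref{eq:mean};
\item $\phi_i=\big(\mathbf 1_{i>k}-\frac{m-k}m\big)\psi$, which gives \eqref{eq:sums};
\item $\phi_{k+1}=\psi$, $\phi_k=-\psi$ and $\phi_i=0$ otherwise, which gives \eqref{eq:gaps}.
\end{itemize}
In each case $|\phi_i|\leq|\psi|$ and $\cQ(\bphi,\bphi)\leq C(m+\mu_*)\|\psi\|^2$, so the error is $O(\eta\|\psi\|)$.
\end{proof}

The necks do not appear in \eqref{eq:mean}, so the mean is controlled by the spectrum of $\Sigma$.

\begin{lem}\label{lem:mean}
Let $f$ be admissible, and let $P$ be the $L^2(\beta)$-orthogonal projection of $\bar f$ onto the affine functions of $y\in\Sigma$. Then the coefficients of $P$ are $O(1)$, and $\|\bar f-P\|_\beta^2\leq C\eta$.
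\end{lem}
\begin{proof}
The first claim holds because $|\bar f|\leq1$. For the problem \eqref{eq:eigen} on $\Sigma$, the affine functions span the eigenspaces with eigenvalues $0$ and $1$. The next eigenvalue is $2(n+1)/n$ in case (S), and $2$ in case (B). Thus $R:=\bar f-P$ satisfies
$$\int\langle dP,dR\rangle=0\qquad\text{and}\qquad\int|dR|^2\geq2\|R\|_\beta^2.$$

By cutting off $P-P(p_a)$ in each $B_{2\rho_a}(p_a)$, we obtain $\tilde P\in\cA$ with $\|P-\tilde P\|\leq C\sqrt\epsilon\leq C\eta$. Also $\|\bar f\|\leq C$, by \eqref{eq:fi}. Testing \eqref{eq:mean} with $\bar f-\tilde P=R+(P-\tilde P)$ now gives $\int|dR|^2\leq\lambda\|R\|_\beta^2+C\eta$. Since $\lambda\leq3/2$, the lemma follows.
\end{proof}

\section{The ground state identity and proof of Theorem \ref{thm:general}}\label{sect:identity}

Let $M$ be as in Theorem \ref{thm:general}, and let $\zeta$ be the linear function in the definition of $\Lambda$-separation. Since $|\zeta|\leq1$, we have $m\leq2\Lambda+1\leq3\Lambda$. In particular $m\epsilon\leq1$ for $c_0$ small, and Section \ref{sect:network} applies.

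\subsection{The height function as a positive solution}
The function $\zeta$ is an admissible eigenfunction with eigenvalue $1$. Denote its gaps by $u_k$ and its partial sums by $U_k$. Then
\begin{equation}\label{eq:U}
U_k=\frac1m\sum_{i\leq k<j}(\zeta_j-\zeta_i).
\end{equation}
Flattening acts in the same way on all sheets. So each value of $u_k$ is an average of increments of $\zeta$ from sheet $k$ to sheet $k+1$ over points of $\Sigma'$. Using also \eqref{eq:fi}, we obtain for $1\leq k\leq m-1$
\begin{equation}\label{eq:uU}
\frac1\Lambda\leq u_k\leq2,\qquad\frac1{2\Lambda}\leq U_k\leq6\Lambda,\qquad\|u_k\|\leq C\Lambda^{1/2},\qquad\|U_k\|\leq C\Lambda.
\end{equation}
The measure $\nu_k:=u_k\mu_k$ is the current carried by $\zeta$ through the necks of level $k$.

\begin{lem}\label{lem:current}
If $c_0$ is small, then $\eta\leq C\Lambda^{3/2}\epsilon^{1/2}$ and $c\Lambda^{-1}\leq\nu_k(\Sigma)\leq C\Lambda$. Moreover, if $\psi\in\cA$ and $\int\psi\,d\beta=0$, then
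$$\Big|\int\psi\,d\nu_k\Big|\leq C\Lambda\|d\psi\|_{L^2}+C\eta\|\psi\|.$$
\end{lem}
\begin{proof}
Equation \eqref{eq:sums} for $\zeta$, with $\psi=1$, reads
\begin{equation}\label{eq:total}
\nu_k(\Sigma)=\int U_k\,d\beta+O(\eta).
\end{equation}
By \eqref{eq:uU} and \eqref{eq:eta}, this implies $\mu_*/\Lambda\leq C\Lambda+C(\Lambda+\mu_*)^{1/2}$, and hence $\mu_*\leq C\Lambda^2$. The bound on $\eta$ follows. Since $\Lambda\eta$ is then small, \eqref{eq:total} and \eqref{eq:uU} give both bounds on $\nu_k(\Sigma)$. The last claim follows from \eqref{eq:sums}, \eqref{eq:uU} and the Poincar\'e inequality $\|\psi\|_\beta\leq\|d\psi\|_{L^2}$.
\end{proof}

\subsection{The identity}
Let $f$ be any admissible eigenfunction, with eigenvalue $\lambda$ and gaps $w_k$. Consider the ratios $v_k:=w_k/u_k\in\cA$. By \eqref{eq:fi} and \eqref{eq:uU},
\begin{equation}\label{eq:v}
|v_k|\leq2\Lambda\qquad\text{and}\qquad\|v_k\|\leq C\Lambda^3.
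\end{equation}

\begin{prop}\label{prop:identity}
With $k$ and $l$ ranging over $\{1,\dots,m-1\}$, we have
\begin{multline*}
\sum_k\int u_kU_k|dv_k|^2+\frac12\sum_{|k-l|=1}\int U_k(v_k-v_l)^2\,d\nu_l\\
=(\lambda-1)\sum_k\int u_kU_kv_k^2\,d\beta+O(\Lambda^6\eta).
\end{multline*}
\end{prop}
\begin{proof}
For each $k$, we add the following three equations:
\begin{itemize}
\item equation \eqref{eq:gaps} for $f$, with $\psi=U_kv_k$;
\item equation \eqref{eq:gaps} for $\zeta$, with $\psi=-\frac12U_kv_k^2$;
\item equation \eqref{eq:sums} for $\zeta$, with $\psi=-\frac12u_kv_k^2$.
\end{itemize}
By \eqref{eq:uU} and \eqref{eq:v}, each test function has $\|\psi\|\leq C\Lambda^5$. After summing over $k$, the total error is therefore $O(\Lambda^6\eta)$.

The terms involving $\beta$ add up to $(\lambda-1)\int u_kU_kv_k^2\,d\beta$. For the gradient terms, we drop the index $k$ and use the pointwise identity
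$$\langle d(uv),d(Uv)\rangle-\tfrac12\langle du,d(Uv^2)\rangle-\tfrac12\langle dU,d(uv^2)\rangle=uU|dv|^2.$$

It remains to collect the neck terms. In the equations of index $l$, the integrand against $\nu_l$ is
$$2U_lv_l^2-U_lv_l^2-\tfrac12u_lv_l^2=\tfrac12(U_{l-1}+U_{l+1})v_l^2,$$
by \eqref{eq:second.diff} applied to $\zeta$. In the equations of index $k=l\pm1$, the integrand against $\nu_l$ is $-U_kv_kv_l+\frac12U_kv_k^2$. Since $U_0=U_m=0$, these contributions sum to $\frac12\sum_kU_k(v_k-v_l)^2$, where $k$ ranges over the neighbors of $l$ in $\{1,\dots,m-1\}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}
Let $f$ be an eigenfunction orthogonal to the constants and the coordinates. If $\lambda>3/2$ there is nothing to prove, so we may assume that $f$ is admissible. Set
$$\theta:=\eta+\max\{\lambda-1,0\},$$
and note that $\theta\leq1$ for $c_0$ small. By \eqref{eq:uU} and \eqref{eq:v}, the right side of Proposition \ref{prop:identity} is at most $C\Lambda^6\theta$. The lower bounds in \eqref{eq:uU} then give
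\begin{equation}\label{eq:small}
\|dv_k\|_{L^2}\leq C\Lambda^4\sqrt\theta,\qquad\int(v_{k+1}-v_k)^2\,d\nu_k\leq C\Lambda^7\theta,
\end{equation}
the second inequality holding for $k\leq m-2$.

\subsubsection*{Step 1: The ratios are close to one constant}
Let $\alpha_k$ be the $\beta$-average of $v_k$. Lemma \ref{lem:current}, \eqref{eq:v} and \eqref{eq:small} show that
$$\Big|\int(v_l-\alpha_l)\,d\nu_k\Big|\leq C\Lambda^5\sqrt\theta\qquad\text{for all }k,l.$$
By \eqref{eq:small} and the Cauchy--Schwarz inequality, $\big|\int(v_{k+1}-v_k)\,d\nu_k\big|\leq C\Lambda^4\sqrt\theta$. Since $\nu_k(\Sigma)\geq c/\Lambda$, we deduce that $|\alpha_{k+1}-\alpha_k|\leq C\Lambda^6\sqrt\theta$.

Put $\alpha:=\alpha_1$, so that $|\alpha|\leq2\Lambda$. We sum over the at most $3\Lambda$ levels and apply the Poincar\'e inequality, obtaining
\begin{equation}\label{eq:gaps.close}
\|w_k-\alpha u_k\|_\beta\leq2\|v_k-\alpha\|_\beta\leq C\Lambda^7\sqrt\theta.
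\end{equation}

\subsubsection*{Step 2: The eigenfunction is close to an affine function}
By \eqref{eq:gaps.close}, each $f_i-\alpha\zeta_i$ differs from the mean $\bar f-\alpha\bar\zeta$ by at most $C\Lambda^8\sqrt\theta$ in $L^2(\beta)$. We apply Lemma \ref{lem:mean} to $f$ and to $\zeta$. This gives an affine function $P$, with coefficients $O(\Lambda)$, such that
$$\|f_i-\alpha\zeta_i-P\|_\beta\leq C\Lambda^8\sqrt\theta\qquad\text{for }1\leq i\leq m.$$

We now return to $M$. On the sheets, $P(x)$ differs from $P\circ\pi$ by $O(\Lambda\epsilon^2)$. The set $\pi^{-1}(\mathcal B)$ has $\beta_M$-measure at most $m\epsilon\leq\theta$, and $|f-\alpha\zeta-P(x)|\leq C\Lambda$ there. Summing over the sheets, we get
$$\int\big(f-\alpha\zeta-P(x)\big)^2\,d\beta_M\leq C\Lambda^{17}\theta.$$

\subsubsection*{Step 3: Conclusion}
Since $f$ is orthogonal to $\alpha\zeta+P(x)$, the last integral is at least $\int f^2\,d\beta_M$. By \eqref{eq:adm}, it follows that $\theta\geq c\Lambda^{-17}$. On the other hand, Lemma \ref{lem:current} and the hypothesis on $\epsilon$ give $\eta\leq C\sqrt{c_0}\,\Lambda^{-18}$. For $c_0$ small, we conclude that $\lambda-1\geq\frac c2\Lambda^{-17}\geq c_0\Lambda^{-17}$. \qed

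\section{Proof of Theorem \ref{thm:surfaces}}\label{sect:surfaces}

Let $M$ be as in Theorem \ref{thm:surfaces}, and write $L:=\log(1/\epsilon)$. In this section $n=2$, and the constants $c$, $C$ may depend on $m$, but not on $\gamma$. Since $M$ is connected, we have $1\leq K\leq\gamma L^2$. So $L$ is as large as we wish once $\gamma$ is small.

We will show that $M$ is $\Lambda$-separated with $\Lambda=C\epsilon^{-1/100}$. Then $\epsilon\Lambda^{40}\leq C\epsilon^{3/5}\leq c_0$, and Theorem \ref{thm:general} completes the proof.

\subsection*{Step 1: The total conductance}
On the upper sheet of a neck, interpolate logarithmically from $0$ at $s=\epsilon r_a$ to $1$ at $s=\sqrt\epsilon\,r_a$, and extend by zero to the rest of the neck. This competitor shows that $c_{a,k}\leq C/L$. Hence, for $\gamma$ small,
\begin{equation}\label{eq:mu2}
\mu_*\leq C\gamma L\leq L\qquad\text{and}\qquad\eta\leq C\sqrt{\epsilon L}.
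\end{equation}

\subsection*{Step 2: The choice of $\zeta$}
Let $\ell\cdot x$ be the $L^2(\beta_M)$-orthogonal projection of $z$ onto the span of the components of $x$. The Gram matrix of these components is close to $m$ times their Gram matrix on $\Sigma$, so $|\ell|\leq C\epsilon$. Along the fiber of $\pi$ over $y$, the function $z-\ell\cdot x=z-\sqrt{1-z^2}\,\ell\cdot y$ has derivative $1+O(\epsilon^2)$ in $z$ for $|z|\leq\epsilon$. We may therefore define
$$t:=\max_M|z-\ell\cdot x|>0,\qquad\zeta:=(z-\ell\cdot x)/t.$$
The increment $g_k$ of $\zeta$ from sheet $k$ to sheet $k+1$ is then
\begin{equation}\label{eq:g}
g_k=(1+O(\epsilon^2))\,(z_{k+1}-z_k)/t>0.
\end{equation}
As before, $\zeta$ is admissible, and we denote its gaps and partial sums by $u_k$ and $U_k$. We have $0<u_k\leq2$.

Since $\zeta$ is $\beta_M$-orthogonal to $1$ and to the components of $x$, the projection of $\bar\zeta$ onto the affine functions is $O(\epsilon)$. Lemma \ref{lem:mean} then gives $\|\bar\zeta\|_\beta^2\leq C\eta$. But $\sum_i\|\zeta_i\|_\beta^2\geq c$ by \eqref{eq:adm}, and $|\zeta_i-\bar\zeta|\leq\zeta_m-\zeta_1\leq2$. It follows that $\int(\zeta_m-\zeta_1)\,d\beta\geq c$.

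By \eqref{eq:U}, we have $U_k\geq(\zeta_m-\zeta_1)/m$ for $1\leq k\leq m-1$. So \eqref{eq:sums} with $\psi=1$ gives $\int u_k\,d\mu_k\geq c$. In view of \eqref{eq:mu2}, for each $k$ there is an index $b=b(k)$ such that
\begin{equation}\label{eq:anchor}
u_k\geq c/L\qquad\text{on }D_b.
\end{equation}

\subsection*{Step 3: A logarithmic estimate}
Fix $k$, and set $\delta:=\epsilon^{1/8}$ and $\xi:=\log(u_k+\delta)$. We test equation \eqref{eq:gaps} for $\zeta$ with $\psi=(u_k+\delta)^{-1}$, which satisfies $\|\psi\|\leq C\delta^{-2}$. The terms involving $\beta$ and $\mu_{k\pm1}$ have a favorable sign, and we obtain
$$\int_\Sigma|d\xi|^2\leq2\mu_*+C\eta\delta^{-2}\leq C\gamma L+1.$$

By the Moser--Trudinger and Jensen inequalities, the averages of $\xi$ over any two balls of radius $\epsilon^3$ in $\Sigma$ differ by at most $C\sqrt L\,\|d\xi\|_{L^2}$. Since $\rho_b\geq\epsilon^{5/2}$, one such ball is contained in $D_b$. By \eqref{eq:anchor}, the average of $\xi$ over every ball of radius $\epsilon^3$ is therefore at least
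$$\log(c/L)-C\sqrt{L(C\gamma L+1)}\geq-L/100,$$
provided that $\gamma$ is small. Thus for every $y\in\Sigma$ there is $y'\in B_{\epsilon^3}(y)$ with
\begin{equation}\label{eq:nearby}
u_k(y')\geq\epsilon^{1/100}-\delta\geq\tfrac12\epsilon^{1/100}.
\end{equation}

\subsection*{Step 4: Conclusion}
The area of the graph of a function $v$ has the form $\int F(y,v,dv)$, where $F$ is smooth, and uniformly convex in $dv$ when $|v|$ and $|dv|$ are small. The functions $z_k$ and $z_{k+1}$ are critical for this integral. In case (B) they are critical also for variations that do not vanish on $\partial\Sigma$.

Subtracting the two weak equations, we see that $z_{k+1}-z_k$ is a positive solution of a linear, uniformly elliptic equation in divergence form. The coefficients are bounded, and the conormal condition holds on $\partial\Sigma$. Hence Harnack's inequality \cite[Theorem 8.20]{GT} applies, after flattening the boundary and reflecting evenly near $\partial\Sigma$. By \eqref{eq:g}, the values of $g_k$ are comparable, up to a factor $C$, on each of the following sets:
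\begin{itemize}
\item each annulus $\{\rho_a\leq s\leq3\rho_a\}$;
\item each ball $B_{\epsilon^3}(y)$ with $y\in\Sigma'$.
\end{itemize}
For the second item, note that $\Sigma'$ has distance at least $\epsilon^{5/2}/2$ from the balls $B_{\epsilon r_a}(p_a)$.

Now let $y\in\Sigma'$, and take $y'$ as in \eqref{eq:nearby}. If $y'$ lies in no $B_{2\rho_a}(p_a)$, then $u_k(y')=g_k(y')$. If $y'\in B_{2\rho_a}(p_a)$, then $u_k(y')$ is an average of values of $g_k$ on $\{\rho_a\leq s\leq3\rho_a\}$, and this annulus contains $y$. In either case,
$$g_k(y)\geq c\,u_k(y')\geq c\,\epsilon^{1/100}.$$
So $M$ is $\Lambda$-separated with $\Lambda=C\epsilon^{-1/100}$, as claimed. \qed

\appendix
\section{A uniform bound for low eigenfunctions}

The following estimate is a standard consequence of the Michael--Simon inequality. We include the proof to show that its constant does not depend on $M$.

\begin{lem}\label{lem:sup}
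In case {\rm(S)} or {\rm(B)}, every eigenfunction $f$ with eigenvalue $\lambda\leq2$ satisfies
$$\max_Mf^2\leq C(n)\int f^2\,d\beta_M.$$
\end{lem}
\begin{proof}
Let $g\geq0$ be Lipschitz, and let $X$ be the position vector. In case (B), the divergence theorem and the free boundary condition give $\int_{\partial M}g=\int_M(ng+\langle X,\nabla g\rangle)$. So in both cases
\begin{equation}\label{eq:trace}
\Big|\int g\,d\beta_M-n\int_Mg\Big|\leq\int_M|dg|.
\end{equation}
The Euclidean mean curvature of $M$ has length at most $n$. Combining \eqref{eq:trace} with the Michael--Simon inequality \cite{MS73}, in the form with a boundary term \cite{Bre21}, we get
\begin{equation}\label{eq:sob}
\|g\|_{L^{n/(n-1)}(M)}\leq C\int_M(g+|dg|).
\end{equation}

For $p\geq1$, set $v:=|f|^p$. Testing \eqref{eq:eigen} with $|f|^{2p-2}f$ and using \eqref{eq:trace}, we find
$$\int_M|dv|^2\leq2p\int v^2\,d\beta_M\leq Cp\int_M(v^2+v|dv|).$$
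Hence $\int_M|dv|^2\leq Cp^2\int_Mv^2$, and \eqref{eq:sob} gives $\|v^2\|_{L^{n/(n-1)}}\leq Cp\int_Mv^2$. Iterating with $p=(n/(n-1))^j$ yields $\max_Mf^2\leq C\int_Mf^2$.

Finally, we apply \eqref{eq:trace} to $g=f^2$ and use $\int_M|df|^2\leq2\int f^2\,d\beta_M$. This gives $\int_Mf^2\leq C\int f^2\,d\beta_M$.
\end{proof}

\end{document}
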